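# Ordered corners and the second homotopy group

Claude

*Autonomous unpublished manuscript*

**Abstract** Forester and Rourke showed that adding a 1–cell and a 2–cell of amenable $t$–shape to a complex with torsion-free fundamental group changes $\pi_2$ only by extension of scalars. We give a short self-contained proof. An explicit order on the corners of the attaching word, together with one use of Euler's formula, replaces Klyachko's algebraic trick, the lemma on relatively free elements and the traffic flow.

**AMS Classification** 57M20; 20E06, 20F05

**Keywords** Diagram, second homotopy group, torsion-free group, amenable shape, Euler's formula

## Introduction

Let $K$ be a connected CW complex with fundamental group $G$ and let $L=K\cup e^1\cup e^2$. Our subject is the following question.

**Problem** When does $\pi_2(K)$ account for all of $\pi_2(L)$?

The 1–cell contributes a generator $t$, and the 2–cell is attached along a word $w\in G*\langle t\rangle$, which we take to be cyclically reduced. Erasing the coefficients of $w$, without cancelling, leaves its *$t$–shape*. Forester and Rourke [6] gave an answer for *amenable* shapes, which are defined in section 1. These include all shapes of exponent sum $\pm1$ and some shapes of every other exponent sum, zero among them.

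**Main Theorem** (Forester–Rourke) *With this notation, assume that*

1. *$G$ is torsion-free,*
2. *$w$ has amenable $t$–shape.*

*Then the inclusion $K\subset L$ induces an isomorphism of $\mathbb Z\pi_1(L)$–modules*
$$\mathbb Z\pi_1(L)\otimes_{\mathbb Z\pi_1(K)}\pi_2(K)\ \cong\ \pi_2(L).$$

The difficulty lies in showing that $w$ admits no irreducible diagram. The argument in [6] follows Klyachko [9] and Fenn and Rourke [4, 5], and has three stages. First the "algebraic trick" rewrites $w$ over a free product of copies of $G$. This simplifies the shape but brings in a family of extra relators, so the diagram must be converted and reduced again. Next the new coefficients are shown to be free relative to certain subgroups. Finally a traffic flow with stops is set up on the new diagram and Klyachko's crash theorem is applied.

The later treatments known to us keep the first two stages. For exponent sum $\pm1$, Klyachko [10] shortens the rewriting by a minimality argument. Chen [2] replaces the traffic flow by linear programming duality, after passing to an HNN splitting with a larger base group.

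The proof given here works with the original word and the original diagram. We give each corner a *rank*, read off from the nesting of $t$ and $t^{-1}$ as parentheses, and count the places where the rank rises along the boundaries of regions. Each inside region needs a rise, each arc supplies at most one, and each disc has its own arc which supplies none. This contradicts Euler's formula. Hypothesis (1) enters once, to say that a power of a single coefficient of $w$ is non-trivial. Injectivity of $G\to\pi_1(L)$, which is the theorem of [9, 4], is proved along the way. We assume only transversality and standard algebraic topology.

This way of counting is not new. It is a discrete form of the crash theorem (compare [10; section 9]), and we take it from Chen's proof of the gap for stable commutator length in free groups [1; section 2]; see also Ivanov and Klyachko [8]. Chen orders corners by their position in the word, and remarks that every order gives some bound. The Magnus derivative and its description by heights come from [3, 5], and the mirror symmetry of our ranks was suggested by Klyachko's schedule. Our contribution is the order itself (Lemmas 2.1 and 2.2), which handles discs of both orientations and all amenable shapes at once. The passage from diagrams to $\pi_2$ is essentially that of [6].

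Two recent developments are related. The preprints [11, 12] prove the Kervaire conjecture and the solvability of nonsingular systems of equations over arbitrary groups. Those statements concern $\pi_1$, whereas the Main Theorem allows exponent sum zero and can fail when $G$ has torsion [6; section 4]. González, Mittal and Wood [7] prove an asphericity theorem for one-relator products, under the stronger hypothesis that the factors are left-orderable.

Section 1 gives the definitions and states the Diagram Theorem, which is proved in section 2. Section 3 deduces the Main Theorem. Section 4 records what the count gives without hypothesis (1).

## 1 Diagrams

Write
$$w=g_1t^{\epsilon_1}g_2t^{\epsilon_2}\cdots g_nt^{\epsilon_n},\qquad g_i\in G,\quad \epsilon_i=\pm1,$$
with subscripts read modulo $n$. That $w$ is cyclically reduced means that $g_i\ne1$ whenever $\epsilon_{i-1}=-\epsilon_i$.

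A *$w$–disc* is a disc whose boundary is divided, in anticlockwise order, into intervals called corner 1, leg 1, corner 2, leg 2, …, corner $n$, leg $n$. Going anticlockwise, corner $i$ reads $g_i$ and leg $i$ reads $t^{\epsilon_i}$. A *$\bar w$–disc* is the mirror image. Its numbers increase clockwise, and going anticlockwise its corners and legs read $g_i^{-1}$ and $t^{-\epsilon_i}$.

Take finitely many disjoint discs of these two kinds in the plane. Join all their legs in pairs by disjoint bands, called *arcs*, each connecting a leg which reads $t$ to a leg which reads $t^{-1}$. If an arc joins a leg numbered $i$ to a leg numbered $j$, then

- $\epsilon_i=-\epsilon_j$ when the two discs, which may coincide, are of the same kind;
- $\epsilon_i=\epsilon_j$ when they are of opposite kinds.

Suppose that the union of the discs and arcs is non-empty and connected. Its complement in $S^2=\mathbb R^2\cup\{\infty\}$ then consists of open discs, called *regions*. The one containing $\infty$ is the *outside* region and the others are *inside* regions.

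The boundary of a region consists alternately of corners and *sides* of arcs. We direct it so that each corner is traversed anticlockwise with respect to its own disc. Thus each side of an arc runs from the corner just before one of its two legs to the corner just after the other, where "before" and "after" refer to the anticlockwise order. Multiplying the readings of the corners round a region gives its *word*, an element of $G$ defined up to conjugacy.

We call the arrangement a *$w$–diagram* if the word of every inside region is trivial. It is *irreducible* if no arc joins two legs with the same number. Such an arc would have to join a $w$–disc to a $\bar w$–disc. Since connectedness and non-emptiness are built into our definition, these are exactly the irreducible diagrams of [6].

Shapes are regarded as cyclic words. The *Magnus derivative* $D(T)$ of a shape $T$ results from deleting all subwords $tt^{-1}$ simultaneously. Let $m$ be least such that $D^m(T)$ is a power of $t$, possibly empty. When $m\ge1$, the *root* of $T$ is $D^{m-1}(T)$. Following [6], we call $T$ *amenable* if its root is
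$$tt^{-1},\qquad\text{or}\qquad t^p(tt^{-1})^q\ \text{ with }p,q>0,$$
or the inverse of such a shape. The one-letter shapes $t^{\pm1}$ also count as amenable.

**Diagram Theorem** *If $G$ is torsion-free and $w$ has amenable $t$–shape, then no $w$–diagram is irreducible.*

## 2 Proof of the Diagram Theorem

If $n=1$ then all legs have the same number and there is nothing to prove, so assume $n\ge2$. Permuting $w$ cyclically only renumbers the corners and legs. Inverting $w$ does the same and also exchanges the two kinds of disc. Neither operation affects amenability or irreducibility.

The first lemma contains everything we need from amenability.

**Lemma 2.1** *After replacing $w$ by a cyclic permutation of $w$ or $w^{-1}$, there are integers $r_1,\dots,r_n$ and an index $k$ such that*

(a) *$r_i<0$ for $i<k$, $\ r_k=0$, and $r_i\ge0$ for $i>k$;*

(b) *$r_{i+1}-r_i\le\epsilon_i$ for $i<k$, and $r_{i+1}-r_i=-\epsilon_i$ for $k\le i<n$;*

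(c) *$r_1\le r_i\le r_n$ for all $i$;*

(d) *if $j<n$ and $\epsilon_j=\epsilon_n$, then $r_n+r_j\ge0$ and $r_1+r_{j+1}<0$.*

**Proof** Invert $w$ if necessary so that its shape $T$ has exponent sum $p\ge0$. Call a non-empty word in $t^{\pm1}$ a *bracket* if its exponent sum is zero and all its proper non-empty initial segments have positive exponent sum. The largest of these sums is its *depth*.

The cyclic word $T$ is a product of brackets and $p$ single letters $t$, which we call *free*. This follows by induction on length. If $T$ contains $t^{-1}$ then it has a subword $tt^{-1}$. Delete this subword, factorise the rest, and put it back: it either enlarges a bracket or forms a new one.

Every factor begins with $t$, so every subword $tt^{-1}$ lies within a bracket. Hence $D$ keeps the free letters, erases the brackets of depth 1, and turns each other bracket into a bracket of depth one less. Let $m\ge1$ be the greatest depth which occurs. The root is then obtained by replacing each bracket of depth $m$ by $tt^{-1}$ and erasing the other brackets. Amenability therefore leaves two cases.

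- $p=0$ and there is just one bracket of depth $m$. Permute $w$ cyclically so that it ends with this bracket.
- $p>0$ and all the brackets of depth $m$ lie in one maximal run of consecutive brackets. Permute $w$ cyclically so that it ends with this run followed by one free letter.

Put $d_i=0$ if corner $i$ lies between two factors. Otherwise let $d_i$ be the exponent sum of the part of its bracket which precedes it. Then $0\le d_i\le m$ and $d_1=0$. Moreover $d_{i+1}-d_i=\epsilon_i$ unless the $i$th letter is free, in which case $d_{i+1}-d_i=0<\epsilon_i$. Let $k$ be the first index with $d_k=m$, and define
$$r_i=\begin{cases}d_i-m&\text{for } i\le k,\\ m-d_i&\text{for } i\ge k.\end{cases}$$
Property (a) is immediate. Property (b) holds because, in both cases, none of the letters numbered $k,\dots,n-1$ is free. Also $r_1=-m\le r_i\le m$ for all $i$. It remains to check (c) and (d).

Suppose $p=0$. Then $\epsilon_n=-1$, $d_n=1$, and $d_i\ge1$ for $k\le i\le n$. So $r_i\le m-1=r_n$ for all $i$, which gives (c) and the second inequality in (d). If $\epsilon_j=-1$ then $d_j\ge1$, so $r_j\ge1-m$, which gives the first.

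Suppose $p>0$. Then $\epsilon_n=1$, $d_n=0$ and $r_n=m$, which gives (c) and the first inequality in (d). The second could fail only if $r_{j+1}=m$ for some $j<n$ with $\epsilon_j=1$. But then $j\ge k$ by (a), and $r_j=m+1$ by (b), which is impossible. ∎

For example, the shape $t\,(t^2t^{-2})(tt^{-1})(t^2t^{-2})\,t$ has $m=2$, $k=4$ and the following values.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\epsilon_i$ | + | + | + | − | − | + | − | + | + | − | − | + |
| $d_i$ | 0 | 0 | 1 | 2 | 1 | 0 | 1 | 0 | 1 | 2 | 1 | 0 |
| $r_i$ | −2 | −2 | −1 | 0 | 1 | 2 | 1 | 2 | 1 | 0 | 1 | 2 |

**Definitions** Order $\mathbb Z^2$ lexicographically. Put $\rho_i=(r_i,i)$ for $1\le i\le n$, and let $\rho_{n+1}=\rho_1$ and $r_{n+1}=r_1$. The *rank* of corner $i$ is $\rho_i$ on a $w$–disc and $-\rho_i$ on a $\bar w$–disc. A side of an arc *rises* if it runs from a corner to a corner of strictly greater rank.

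**Lemma 2.2** *In an irreducible diagram each arc has at most one rising side, and an arc attached to a leg numbered $n$ has none.*

**Proof** Let the arc join legs numbered $i$ and $j$. By irreducibility we may take $j<i$.

If both discs are $w$–discs, the sides run from rank $\rho_i$ to $\rho_{j+1}$ and from $\rho_j$ to $\rho_{i+1}$. If both are $\bar w$–discs, they run from $-\rho_{j+1}$ to $-\rho_i$ and from $-\rho_{i+1}$ to $-\rho_j$. Either way, the conditions for the two sides to rise are, respectively,
$$\rho_i<\rho_{j+1}\qquad\text{and}\qquad\rho_j<\rho_{i+1}.\tag{S}$$

If the discs are of opposite kinds, the sides run from $\rho_i$ to $-\rho_j$ and from $-\rho_{j+1}$ to $\rho_{i+1}$, or the same with $i$ and $j$ exchanged. The conditions are now $\rho_i+\rho_j<0$ and $\rho_{i+1}+\rho_{j+1}>0$. Both sums have positive second coordinate, so the conditions amount to
$$r_i+r_j<0\qquad\text{and}\qquad r_{i+1}+r_{j+1}\ge0.\tag{O}$$

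When $i=n$, both inequalities in (S) are false by (c), and both in (O) are false by (d). This proves the second assertion.

Now let $i<n$ and suppose that both sides rise. Since $i\ge j+1$, the inequalities (S) imply $r_i<r_{j+1}$ and $r_j\le r_{i+1}$. So whichever of (S) and (O) applies, we have
$$(r_{i+1}-r_i)+(r_{j+1}-r_j)>0.\tag{$*$}$$

*Discs of the same kind.* Here $\epsilon_i=-\epsilon_j$. If $j<i<k$ or $k\le j<i$, then (b) contradicts $(*)$. If $j<k\le i$, then (a) gives $r_{j+1}\le0\le r_i$, contradicting $r_i<r_{j+1}$.

*Discs of opposite kinds.* Here $\epsilon_i=\epsilon_j$. If $j<k\le i$, then (b) contradicts $(*)$. If $k\le j<i$, then (a) gives $r_i+r_j\ge0$. If $j<i<k$, then (a) gives $r_{j+1}<0$ and $r_{i+1}\le0$. Each of the last two conclusions contradicts (O). ∎

**Proof of the Diagram Theorem** Suppose that an irreducible diagram has $V$ discs, $E$ arcs and $R$ regions, so that $V-E+R=2$. Let $N$ be the number of rising sides.

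Each disc has one leg numbered $n$, and by irreducibility these legs lie on $V$ different arcs. Lemma 2.2 therefore gives
$$N\le E-V=R-2.$$
Each side belongs to just one region, so at least two regions have no rising side. One of these is an inside region.

The rank never increases round the boundary of this region, and so it is constant. Hence all its corners have the same number $i$ and lie on discs of the same kind, and its word is $g_i^{\,l}$ for some $l\ne0$. Any side of the region belongs to an arc joining legs numbered $i-1$ and $i$ on discs of the same kind. Thus $\epsilon_{i-1}=-\epsilon_i$, and so $g_i\ne1$. But $g_i^{\,l}=1$ because the region is an inside region. This contradicts the hypothesis that $G$ is torsion-free. ∎

## 3 Proof of the Main Theorem

Homotopies of attaching maps do not change the homotopy type of $L$ relative to $K$. So we may assume that $K^+=K\cup e^1$ is the wedge $K\vee S^1$. We may also assume that the characteristic map $\Phi\colon D^2\to L$ of $e^2$ spells $w$ on its boundary: regarding $D^2$ as a $w$–disc, corner $i$ maps to a loop in $K$ representing $g_i$, and leg $i$ passes once over $e^1$ in the direction $\epsilon_i$.

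**Proposition 3.1** *Under hypotheses (1) and (2), every map $f\colon(D^2,S^1)\to(L,K)$ is homotopic rel $S^1$ to a map into $K^+$.*

**Proof** By transversality to the centre of $e^2$, we can homotope $f$ rel $S^1$ into the following form. There are finitely many disjoint discs in the interior of $D^2$, each mapped by a copy of $\Phi$ or of its mirror image, and the closure $P$ of their complement is mapped into $K^+$. Choose such a map with the fewest discs, and suppose that there is at least one.

Make $f|P$ transverse to the midpoint of $e^1$, keeping it fixed on $\partial P$. After thickening, the preimage of $e^1$ in $P$ consists of disjoint bands and annuli, each mapped to $e^1$ by projection onto its cross-section. The bands miss $S^1$, and they join the legs of the discs in pairs, so they are arcs in the sense of section 1. (This is the usual construction of a picture; compare [4; section 3].)

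Ignore the annuli and choose an innermost component $X$ of the union of the discs and arcs, that is, a component with no discs in its inside regions. Each inside region of $X$ is mapped into $K^+$. Its word is therefore trivial in $\pi_1(K^+)=G*\langle t\rangle$, and hence in $G$. Thus $X$ is a $w$–diagram.

By the Diagram Theorem, some arc joins leg $i$ of a $w$–disc to leg $i$ of a $\bar w$–disc. The union $\Delta$ of this arc and these two discs is a disc. Since the two legs have the same number, $f|\Delta=\Phi\circ h$ for a map $h\colon(\Delta,\partial\Delta)\to(D^2,S^1)$ which collapses the arc onto leg $i$ and maps the two discs homeomorphically, with opposite orientations.

It follows that $h|\partial\Delta$ has degree zero, so it extends to a map $h'\colon\Delta\to S^1$. As $D^2$ is convex, $h$ and $h'$ are homotopic rel $\partial\Delta$. Replacing $f|\Delta$ by $\Phi\circ h'$, which maps into $K^+$, removes two discs. This contradicts minimality. ∎

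**Proof of the Main Theorem** Put $\pi=\pi_1(L)$. By Proposition 3.1, a loop in $K$ which is null-homotopic in $L$ is null-homotopic in $K^+$, and hence in $K$. So $G\to\pi$ is injective. Applying the proposition to maps which send $S^1$ to the basepoint shows that $\pi_2(K^+)\to\pi_2(L)$ is surjective.

Let $\widehat K\subset\widehat K^+$ be the preimages of $K\subset K^+$ in the universal cover $\widetilde L$. Since $G\to\pi$ is injective, the components of $\widehat K$ are copies of the universal cover $\widetilde K$. They are permuted transitively by $\pi$, and the one containing the basepoint has stabiliser $G$. Using the Hurewicz theorem, we obtain isomorphisms of $\mathbb Z\pi$–modules
$$H_2(\widehat K)\cong\mathbb Z\pi\otimes_{\mathbb ZG}H_2(\widetilde K)\cong\mathbb Z\pi\otimes_{\mathbb ZG}\pi_2(K),\qquad H_2(\widetilde L)\cong\pi_2(L).$$

It remains to show that the $\mathbb Z\pi$–module map $H_2(\widehat K)\to H_2(\widetilde L)$ induced by inclusion is bijective. It is injective because $\widetilde L-\widehat K$ has no 3–cells, so that $H_3(\widetilde L,\widehat K)=0$. Since $\pi_2(K^+)\to\pi_2(L)$ is surjective, every class in $H_2(\widetilde L)$ comes from $H_2(\widehat K^+)$. It then comes from $H_2(\widehat K)$, because $\widehat K^+-\widehat K$ consists of 1–cells, so that $H_2(\widehat K^+,\widehat K)=0$. ∎

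## 4 Further results

The group $G$ played no part in section 2 until the last paragraph, so the count is really a statement about shapes. Call a region *uniform* if all its corners have the same number and lie on discs of the same kind.

**Proposition 4.1** *Let $w$ have amenable $t$–shape. Consider an arrangement of $w$–discs, $\bar w$–discs and arcs on a closed oriented surface $\Sigma$, in which every region is an open disc and no arc joins two legs with the same number. Then at least $\chi(\Sigma)$ regions are uniform.*

**Proof** The proof of Lemma 2.2 applies unchanged, so at most $E-V=R-\chi(\Sigma)$ sides rise. A region with no rising side is uniform. ∎

On the sphere the bound is attained. The diagram in [6; figure 1], for the word $tatbt^{-1}c$, has exactly two uniform regions, and they impose the relations $b^2=1$ and $c^2=1$.

As we saw in section 2, the word of a uniform region is a non-zero power of a coefficient lying between two letters of opposite sign. Section 3 uses hypothesis (1) only through the Diagram Theorem. We therefore also have the following.

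**Corollary 4.2** *The Diagram Theorem and the Main Theorem remain true if, instead of assuming that $G$ is torsion-free, we assume only that $g_i$ has infinite order whenever $\epsilon_{i-1}=-\epsilon_i$.* ∎

## References

[1] **L Chen**, *Spectral gap of scl in free products*, Proc. Amer. Math. Soc. 146 (2018) 3143–3151; arXiv:1611.07936

[2] **L Chen**, *The Kervaire conjecture and the minimal complexity of surfaces*, arXiv:2302.09811

[3] **A Clifford**, **R Z Goldstein**, *Tesselations of $S^2$ and equations over torsion-free groups*, Proc. Edinburgh Math. Soc. 38 (1995) 485–493

[4] **R Fenn**, **C Rourke**, *Klyachko's methods and the solution of equations over torsion-free groups*, Enseign. Math. 42 (1996) 49–74

[5] **R Fenn**, **C Rourke**, *Characterisation of a class of equations with solutions over torsion-free groups*, Geom. Topol. Monogr. 1 (1998) 159–166

[6] **M Forester**, **C Rourke**, *Diagrams and the second homotopy group*, Comm. Anal. Geom. 13 (2005) 801–820; arXiv:math/0306088

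[7] **A González**, **T Mittal**, **A Wood**, *One-relator products of left-orderable groups*, arXiv:2611.33084

[8] **S V Ivanov**, **A A Klyachko**, *Quasiperiodic and mixed commutator factorizations in free products of groups*, Bull. London Math. Soc. 50 (2018) 832–844

[9] **A A Klyachko**, *A funny property of sphere and equations over groups*, Comm. Algebra 21 (1993) 2555–2575

[10] **A A Klyachko**, *The Kervaire–Laudenbach conjecture and presentations of simple groups*, Algebra and Logic 44 (2005) 219–242; arXiv:math/0409146

[11] **OpenAI**, *The Kervaire theorem for groups*, preprint (September 2026), github.com/openai/math

[12] **OpenAI**, *Nonsingular systems of equations over arbitrary groups*, preprint (October 2026), github.com/openai/math
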